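\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\rmd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Short proofs for a stochastic autoparametric system]{Short proofs for random attractors and almost-sure stability of a discretized stochastic autoparametric system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37M22, 37M25, 60H35}
\keywords{Autoparametric system $\cdot$ Random attractor $\cdot$ Lyapunov exponent $\cdot$ Linearly implicit scheme}

\begin{abstract}
Chen, Hong and Wang showed that a block-and-pendulum system forced by white noise has a random attractor, that the attractors of a linearly implicit scheme converge to it, and that the scheme preserves the sign of the Lyapunov exponent of the single mode solution. We give short proofs of all three results, for the same system and the same scheme. Both attractors come from one quadratic form and a splitting of the Brownian path into a piecewise linear part and a uniformly small remainder. The exponents are compared through a one-step Taylor expansion, with no strong error estimate and no mixing rate for the scheme. The numerical attractor turns out to exist for every step size. An appendix, on which these proofs do not depend, shows that the numerical exponent converges with order one.
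\end{abstract}
\maketitle

\section{Introduction}
A pendulum hung from a vibrating block is a standard model of an autoparametric vibration absorber. Under white noise forcing, the displacement $\ell$ of the block and the angle $\vartheta$ of the pendulum obey
\begin{equation}\label{SDE}
\left\{\begin{aligned}
&\ddot\ell+2\zeta_1\dot\ell+\kappa_1\ell-\gamma(\ddot\vartheta\sin\vartheta+\dot\vartheta^2\cos\vartheta)=\sigma\dot W,\\
&\ddot\vartheta+2\zeta_2\dot\vartheta+(\kappa_2-\ddot\ell)\sin\vartheta=0,
\end{aligned}\right.
\end{equation}
with $\zeta_1,\zeta_2,\kappa_1,\kappa_2,\sigma>0$ and $0<\gamma<1$. The motion with $\vartheta\equiv0$ is called the single mode solution. Its almost-sure stability is governed by a Lyapunov exponent $\lambda_0$, which was studied by Baxendale and Namachchivaya \cite{BN}.

Following their work on the Hopf bifurcation \cite{CHW0}, Chen, Hong and Wang \cite{CHW} proposed a scheme for \eqref{SDE} with step size $\tau$ and obtained three results.
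\begin{itemize}
\item[(R1)] System \eqref{SDE} generates a random dynamical system (RDS) with a random attractor $A$ \cite[Theorem 3.1]{CHW}.
\item[(R2)] For small $\tau$ the scheme has a random attractor $A^\tau$, and the Hausdorff semi-distance from $A^\tau$ to $A$ tends to zero almost surely \cite[Theorem 4.4, Proposition 4.5]{CHW}.
\item[(R3)] The numerical exponent $\lambda^\tau$ is within $C\tau^{1/2}$ of a stationary average $\mu^\tau(Q)$. If $\lambda_0\neq0$, it has the sign of $\lambda_0$ for small $\tau$ \cite[Theorems 5.3, 5.4, Corollary 5.6]{CHW}.
\end{itemize}
We know of no proofs other than theirs. Those of (R1) and (R2) use an Ornstein--Uhlenbeck conjugation, two separate energy computations, and the ergodic theorem to control a random decay rate. That of (R3) uses pathwise expansions of the logarithmic growth, geometric ergodicity, exponential integrability, and a strong error estimate. This suggests two questions.
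\begin{itemize}
\item[(Q1)] Can one dissipative estimate, with a deterministic rate, produce both attractors?
\item[(Q2)] Can the exponents be compared without comparing trajectories or rates of mixing?
\end{itemize}

The answer to both is yes. For (Q1), observe that in the coordinates of the scheme the equation is affine once the angle is frozen, and its linear part contracts a fixed norm. The noise coefficient depends on the angle, so subtracting a process $z$ from the noise costs $C|z|$ in the decay rate. We subtract only the difference between the Brownian path and a fine polygonal approximation. This difference is small at all times, while the slope of the polygon acts as an additive force of polynomial growth. Theorems \ref{th:cont} and \ref{th:disc} and Proposition \ref{pr:usc} then give (R1) and (R2).

For (Q2), we expand the expectation of a test function over one step. The test function ``logarithm of the norm'' gives $\lambda^\tau=\mu^\tau(Q)+O(\tau)$, and compactly supported test functions identify the limit of $\mu^\tau$. This gives (R3); see Theorems \ref{th:exp} and \ref{th:sign}. On the way to sign preservation, \cite[Corollary 5.6]{CHW} bounds $|\lambda^\tau-\lambda_0|$ by $C\tau^{1/2}$ plus three nonnegative terms. We do not need that inequality, but it follows from the bound $|\lambda^\tau-\lambda_0|\le C\tau$ of Appendix \ref{app}.

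No result of \cite{CHW} is used. Besides general theorems, we use only the Furstenberg--Khasminskii description of $\lambda_0$ from \cite{BN}, which is also the starting point of \cite{CHW}. Several ideas are borrowed. The scheme and its coordinates are from \cite{CHW}, where the classical energy with a small cross term also appears. Subtracting the noise is the Doss--Sussmann device \cite{Su}. Subdividing time to keep the noise small is familiar from attractors for fractional and rough noise \cite{GGS,Duc}, and upper semicontinuity from uniform bounds is a standard argument \cite{HLR}. Talay \cite{Ta} approximated exponents of bilinear equations through the projective chain, and passing to weak limits of stationary measures goes back at least to Furstenberg and Kifer \cite{FK}. The appendix follows the Poisson equation method of \cite{Ta,MST}.

Section \ref{sec:pre} sets up the equation, the noise and the exponent $\lambda_0$. Sections \ref{sec:cont} and \ref{sec:disc} treat the two attractors. Section \ref{sec:exp} treats the numerical exponent, using two propositions that are proved in Section \ref{sec:proofs}.

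\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|$ for the Euclidean norm, a dot for the Euclidean product, and $\mu(F)=\int F\,\rmd\mu$. Constants $C$ may change from line to line. They do not depend on $\omega$ or on $\tau\in(0,1]$. As in \cite{CHW}, the angle $\vartheta$ lives on $\mathbb S=\R/2\pi\mathbb Z$.

The noise is $W(t)=\omega(t)$ on two-sided Wiener space, with shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. An RDS is a measurable cocycle $\varphi(t,\omega,x)$ over $\theta$ that is continuous in $(t,x)$, with $t$ in $\R$ or in $\tau\mathbb Z_{\ge0}$. A random set $D$ is tempered if $D(\theta_{-t}\omega)$ lies in a ball of radius $e^{o(t)}$ about the origin as $t\to\infty$. Let $d(D,D')=\sup_{x\in D}\operatorname{dist}(x,D')$. A random attractor is a compact tempered random set $A$ such that $\varphi(t,\omega,A(\omega))=A(\theta_t\omega)$ for $t\geq0$ and
\[
d\big(\varphi(t,\theta_{-t}\omega,D(\theta_{-t}\omega)),A(\omega)\big)\to0\qquad(t\to\infty)
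\]
for every compact tempered $D$. We use the usual existence criterion \cite{FS}, \cite[Theorem B.2]{DELR}. Suppose that a compact tempered random set $K$ is absorbing, meaning that for each such $D$ and each $\omega$ one has $\varphi(t,\theta_{-t}\omega,D(\theta_{-t}\omega))\subset K(\omega)$ for large $t$. Then the random attractor exists and equals
\begin{equation}\label{criterion}
A(\omega)=\bigcap_{T>0}\overline{\bigcup_{t\ge T}\varphi(t,\theta_{-t}\omega,K(\theta_{-t}\omega))}\subset K(\omega).
\end{equation}

\subsection{Dissipative form of the system}
Put $u=\vartheta$, $S=(1-\gamma\sin^2u)^{-1/2}$, and
\[
q=\ell,\quad p=\big(\dot\ell-\gamma\dot\vartheta\sin u,\ \sqrt\gamma\,\dot\vartheta/S\big),\quad
a(u)=(1,\sqrt\gamma\,S\sin u),\quad b(u)=(0,S/\sqrt\gamma).
\]
Then $\dot\ell=a\cdot p$ and $\dot\vartheta=b\cdot p$. System \eqref{SDE} says
\[
\rmd p_1=-(\kappa_1q+2\zeta_1\dot\ell)\rmd t+\sigma\rmd W,\qquad
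\rmd\dot\vartheta-\sin u\,\rmd\dot\ell=-(\kappa_2\sin u+2\zeta_2\dot\vartheta)\rmd t.
\]
Since $u$ is $C^1$ in time, the product rule has no It\^o correction and gives
$\rmd(\dot\vartheta/S)=S(\sin u\,\rmd p_1+\rmd\dot\vartheta-\sin u\,\rmd\dot\ell)$. Hence, for $X=(q,p)\in\R^3$, system \eqref{SDE} is equivalent to
\begin{equation}\label{system}
\rmd X=\big(L(u)X+f(u)\big)\rmd t+g(u)\rmd W,\qquad \dot u=h(u)X,
\end{equation}
where
\begin{gather*}
L(u)X=\big(a\cdot p,\ -\kappa_1q\,a-2\zeta_1(a\cdot p)a-2\gamma\zeta_2(b\cdot p)b\big),\\
f(u)=(0,-\gamma\kappa_2b\sin u),\qquad g(u)=(0,\sigma a),\qquad h(u)X=b\cdot p.
\end{gather*}
The coefficients $L,f,g,h$ are smooth on the circle, so they and their derivatives are bounded. The change of variables is a diffeomorphism and is linear for each fixed $u$. It therefore preserves tempered sets, attractors and their convergence, and we work on $\R^3\times\mathbb S$ from now on.

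\begin{lemma}\label{le:diss}
There are $c>0$ and an inner product $\langle\cdot,\cdot\rangle$ on $\R^3$, with norm $|\cdot|$, such that $\langle L(u)X,X\rangle\le-2c|X|^2$ for all $u$ and $X$.
\end{lemma}
\begin{proof}
Let $|X|^2=\kappa_1q^2+\|p\|^2+2\delta qp_1$ with $0<\delta<\sqrt{\kappa_1}$. As $a_1=1$ and $b_1=0$,
\[
\langle L(u)X,X\rangle=-2\zeta_1(a\cdot p)^2-2\gamma\zeta_2(b\cdot p)^2+\delta\big[(a\cdot p)(p_1-2\zeta_1q)-\kappa_1q^2\big].
\]
The vectors $a(u),b(u)$ are linearly independent and $\mathbb S$ is compact, so the first two terms sum to at most $-c'\|p\|^2$ for some $c'>0$. The bracket is at most $C\|p\|^2-\kappa_1q^2/2$. Take $\delta$ small.
\end{proof}

\subsection{Splitting of the noise}
Define
\[
H(\omega)=1+\sup_{0<|t-s|\le1}\frac{|\omega(t)-\omega(s)|}{(1+|s|)\,|t-s|^{1/3}}.
\]
The $\frac13$-H\"older seminorms of $\omega$ on $[n-1,n+2]$, $n\in\mathbb Z$, are identically distributed, and they are integrable by Kolmogorov's criterion. By Borel--Cantelli only finitely many exceed $|n|$, so $H<\infty$ almost surely. From $1+|s+t|\le(1+|s|)(1+|t|)$ we get
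\begin{equation}\label{H}
H(\theta_t\omega)\le(1+|t|)H(\omega),\qquad t\in\R.
\end{equation}
Thus $\Omega=\{H<\infty\}$ is a shift-invariant set of full measure, and we take it as the sample space. On $\Omega$, \eqref{H} also shows that $t\mapsto H(\theta_t\omega)$ is continuous.

\begin{lemma}\label{le:split}
Let $0<\epsilon\le1$. Every $\omega\in\Omega$ can be written as $w+z$, where $w$ is continuous and piecewise linear, and
\[
|z(t)|\le\epsilon,\qquad|\dot w(t)|\le C\epsilon^{-2}H(\omega)^3(1+|t|)^3.
\]
\end{lemma}
\begin{proof}
On $[n,n+1]$ the path is $\frac13$-H\"older with constant $H_n=(2+|n|)H(\omega)$. Cut this interval into $m=\lceil(H_n/\epsilon)^3\rceil$ equal pieces, and let $w$ interpolate $\omega$ linearly on each. The oscillation of $\omega$ on a piece is at most $\epsilon$. Hence $|\omega-w|\le\epsilon$ and $|\dot w|\le m\epsilon\le2\epsilon^{-2}H_n^3$.
\end{proof}
The splitting will only be used to estimate solutions for a fixed $\omega$, so it need not be stationary or adapted.

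\subsection{The exponent $\lambda_0$}\label{sec:lambda0}
The single mode solution $\ell=\eta$ and a linearized perturbation $\beta$ of the angle satisfy
\[
\ddot\eta+2\zeta_1\dot\eta+\kappa_1\eta=\sigma\dot W,\qquad\ddot\beta+2\zeta_2\dot\beta+(\kappa_2-\ddot\eta)\beta=0.
\]
Write $\xi=(\eta,\dot\eta)$ and $B=(\beta,\dot\beta)$. Then $Z=(\xi,B)$ solves $\rmd Z=V_0(Z)\rmd t+\sigma V_1(Z)\rmd W$, with
\[
V_1=\partial_{\dot\eta}+\beta\partial_{\dot\beta},\qquad
V_0=\dot\eta\partial_\eta+\dot\beta\partial_\beta-(\kappa_2\beta+2\zeta_2\dot\beta)\partial_{\dot\beta}-(\kappa_1\eta+2\zeta_1\dot\eta)V_1.
\]
Since $V_1\beta=0$, we have $D^2F(V_1,V_1)=V_1^2F$, and the generator is $\cL=V_0+\frac{\sigma^2}2V_1^2$. We identify $\xi$ with $(\eta,\dot\eta,0)\in\R^3$. Then $\rmd\xi=L(0)\xi\,\rmd t+g(0)\rmd W$ and $|g(0)|=\sigma$.

For $B\neq0$ let $\psi$ be the polar angle of $B$ modulo $\pi$. The pair $(\xi,\psi)$ is a diffusion on $\mathcal M=\R^2\times\R/\pi\mathbb Z$, and we regard functions on $\mathcal M$ as functions of $Z$. Set
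\[
Q=\cL\log\|B\|=(1-\kappa_2-\kappa_1\eta-2\zeta_1\dot\eta)\sin\psi\cos\psi-2\zeta_2\sin^2\psi+\tfrac{\sigma^2}2\cos^2\psi\cos2\psi.
\]
We quote two facts.
\begin{itemize}
\item[(F1)] The diffusion $(\xi,\psi)$ has a unique stationary probability measure $\nu$. For every initial value with $B(0)\ne0$, almost surely $t^{-1}\log\|B(t)\|\to\lambda_0=\nu(Q)$ \cite[Proposition 4.1 and (4.8)]{BN}.
\item[(F2)] For a nonexplosive diffusion with smooth coefficients and generator $\cL$, a probability measure $\mu$ is stationary if $\mu(\cL F)=0$ for all $F\in C_c^\infty$. This is Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}.
\end{itemize}

\section{Random attractor for the continuous system}\label{sec:cont}
For a continuous path $\omega$, we read the noise term in \eqref{system} as a Riemann--Stieltjes integral. It exists because $g(u)$ is $C^1$ in time, and for adapted solutions it agrees almost surely with the It\^o integral. Let $\omega=w+z$ with $w$ continuous and piecewise linear, and put $Y=X-g(u)z$. Integration by parts shows that \eqref{system} is equivalent to
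\begin{equation}\label{ODE}
\dot Y=L(u)X+f(u)+g(u)\dot w-z\,g'(u)\dot u,\qquad\dot u=h(u)X,\qquad X=Y+g(u)z.
\end{equation}

\begin{thm}\label{th:cont}
For every $\omega\in\Omega$ and every initial value, \eqref{system} has a unique global solution. The solution map $\varphi$ is an RDS, and it has a random attractor $A$.
\end{thm}
\begin{proof}
First take $w=0$. Then \eqref{ODE} is an ordinary differential equation for $(Y,u)$. Its right side is continuous in $t$, smooth in $(Y,u)$, and of linear growth on bounded time intervals. So the solution is unique, global, adapted, and continuous in time, path and initial value. The cocycle property follows from uniqueness, because \eqref{system} involves only increments of $\omega$.

Next fix $\epsilon\in(0,1]$ so small that
\begin{equation}\label{eps}
\epsilon\,\big(\sup|g'|\big)\,|h(u)X|\le c|X|\qquad\text{for all }u,X,
\end{equation}
and take $w,z$ from Lemma \ref{le:split}. Since $|X-Y|\le C$, \eqref{ODE} and \eqref{eps} give
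\[
|\dot Y-L(u)Y|\le c|Y|+C(1+|\dot w|).
\]
Pair $\dot Y$ with $Y$ and apply Lemma \ref{le:diss}. This yields $\frac{\rmd}{\rmd t}|Y|\le-c|Y|+C(1+|\dot w|)$ almost everywhere. Hence, for $t\ge0$,
\[
|X(0)|\le e^{-ct}|X(-t)|+C+C\int_{-\infty}^0e^{cs}(1+|\dot w(s)|)\rmd s\le e^{-ct}|X(-t)|+C_*H(\omega)^3
\]
with a deterministic $C_*>0$. Therefore the compact random set
\begin{equation}\label{K}
K(\omega)=\{(X,u):|X|\le2C_*H(\omega)^3\}
\end{equation}
is absorbing. It is tempered by \eqref{H}, and \eqref{criterion} gives the attractor.
\end{proof}

\section{Numerical method and its random attractor}\label{sec:disc}
\subsection{The scheme}
Let $t_k=k\tau$ and $\Delta W_k=\omega(t_{k+1})-\omega(t_k)$. The method of \cite[Section 4.1]{CHW} is
\begin{equation}\label{scheme}
X_{k+1}=X_k+\tau L(u_k)X_{k+1}+\tau f(u_k)+g(u_k)\Delta W_k,\qquad u_{k+1}=u_k+\tau h(u_k)X_{k+1}.
\end{equation}
In the notation used there, $X_k=(\bar V_k,\bar{\mathcal V}_k,\sqrt\gamma\,\bar{\mathcal U}_k)$ and $u_k=\bar U_k$. Lemma \ref{le:diss} and the Cauchy--Schwarz inequality give
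\begin{equation}\label{resolvent}
|(I-\tau L(u))X|\ge(1+2c\tau)|X|.
\end{equation}
So for every $\tau>0$ one step of \eqref{scheme} is a well-defined smooth function of $(X_k,u_k,\Delta W_k)$. Its iterates form an RDS $\varphi^\tau$ with time $\tau\mathbb Z_{\ge0}$.

\subsection{Existence and convergence of the attractor}
\begin{thm}\label{th:disc}
For every $\tau>0$, the RDS $\varphi^\tau$ has a random attractor $A^\tau$. If $C_*$ in \eqref{K} is taken large enough, then $A^\tau(\omega)\subset K(\omega)$ for all $\tau\le1$ and $\omega\in\Omega$.
\end{thm}
\begin{proof}
Keep the splitting of the last proof, and put $Y_k=X_k-g(u_k)z(t_k)$. Then
\begin{equation}\label{Yk}
Y_{k+1}-Y_k=\tau L(u_k)X_{k+1}+\tau f(u_k)+g(u_k)\int_{t_k}^{t_{k+1}}\dot w\,\rmd s-z(t_{k+1})\big(g(u_{k+1})-g(u_k)\big).
\end{equation}
By \eqref{eps}, the last term has norm at most $c\tau|X_{k+1}|$. Using $|X_{k+1}-Y_{k+1}|\le C$ and \eqref{resolvent}, we obtain
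\[
(1+c\tau)|Y_{k+1}|\le|Y_k|+C\int_{t_k}^{t_{k+1}}(1+|\dot w|)\rmd s.
\]
Write $1+c\tau=e^{c_\tau\tau}$ and iterate from $-k$ to $0$:
\[
|X_0|\le e^{-c_\tau t_k}|X_{-k}|+C+C\int_{-\infty}^0e^{c_\tau s}(1+|\dot w(s)|)\rmd s\le e^{-c_\tau t_k}|X_{-k}|+C_\tau H(\omega)^3.
\]
Thus \eqref{K} is absorbing for $\varphi^\tau$ once $C_*\ge C_\tau$, and \eqref{criterion} applies. For $\tau\le1$ we have $c_\tau\ge\log(1+c)$, so $C_\tau$ is bounded on this range.
\end{proof}

\begin{prop}\label{pr:usc}
For every $\omega\in\Omega$, $\lim_{\tau\to0}d(A^\tau(\omega),A(\omega))=0$.
\end{prop}
\begin{proof}
Let $\tau_n\to0$ and $x_n\in A^{\tau_n}(\omega)$ with $x_n\to x$. Since $K(\omega)$ is compact, it is enough to show that $x\in A(\omega)$.

Fix $T>0$. By invariance, $x_n$ is the endpoint of a solution $(X_k,u_k)$, $-\lceil T/\tau_n\rceil\le k\le0$, of the scheme with step $\tau_n$, such that $(X_k,u_k)\in A^{\tau_n}(\theta_{t_k}\omega)\subset K(\theta_{t_k}\omega)$. By \eqref{H}, the $X_k$ are bounded uniformly in $k$ and $n$. Lift the angles to $\R$, with $u_0\in[0,2\pi]$. By \eqref{scheme} and \eqref{Yk}, the increments of $(Y_k,u_k)$ are $O(\tau_n)$. By Arzel\`a--Ascoli, a subsequence of the linear interpolants converges uniformly on $[-T,0]$ to some $(Y,u)$.

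Now sum \eqref{Yk} and the equation for $u_k$ over $k$. Since $z$ is continuous, $\dot w$ is locally bounded, and
\[
g(u_{k+1})-g(u_k)=\tau_ng'(u_k)h(u_k)X_{k+1}+O(\tau_n^2),
\]
the sums converge to the integral form of \eqref{ODE}. So $(Y+g(u)z,u)$ solves \eqref{system} on $[-T,0]$ and ends at $x$. It starts in $K(\theta_{-T}\omega)$, because $t\mapsto H(\theta_t\omega)$ is continuous. Hence $x\in\varphi(T,\theta_{-T}\omega,K(\theta_{-T}\omega))$ for every $T$, and $x\in A(\omega)$ by \eqref{criterion}.
\end{proof}

\section{Numerical Lyapunov exponent}\label{sec:exp}
\subsection{The linearized scheme}
From now on $0<\tau\le1$. The single mode solution $\xi_k=(\eta_k,\bar\eta_k)$ of \eqref{scheme} and its transverse linearization $B_k=(\beta_k,\bar\beta_k)$ satisfy
\begin{equation}\label{lin}
\begin{aligned}
\eta_{k+1}&=\eta_k+\tau\bar\eta_{k+1},&\qquad\bar\eta_{k+1}&=\bar\eta_k-\tau(\kappa_1\eta_{k+1}+2\zeta_1\bar\eta_{k+1})+\sigma\Delta W_k,\\
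\beta_{k+1}&=\beta_k+\tau\bar\beta_{k+1},&(1+2\tau\zeta_2)\bar\beta_{k+1}&=\bar\beta_k+d_k\beta_k,
\end{aligned}
\end{equation}
where $d_k=\bar\eta_{k+1}-\bar\eta_k-\tau\kappa_2$. Substituting the equation for $\bar\eta_{k+1}$ into $d_k$ gives the form used in \cite[Section 5.1]{CHW}. The second line can be solved for $B_{k+1}$ and also for $B_k$. So if $B_0\ne0$, then $B_k\ne0$ for all $k$, and
\begin{equation}\label{step}
\|\xi_1\|+\frac{\|B_1\|}{\|B_0\|}+\frac{\|B_0\|}{\|B_1\|}\le C(1+\|\xi_0\|+|\Delta W_0|).
\end{equation}
Let $\psi_k$ be the angle of $B_k$. Then $(\xi_k,\psi_k)$ is a Feller chain on $\mathcal M$.

The first line of \eqref{lin} reads $(I-\tau L(0))\xi_{k+1}=\xi_k+g(0)\Delta W_k$. By \eqref{resolvent} this linear recursion is contracting. Hence, from every initial value, $\xi_k$ converges in law to one centered Gaussian measure $\nu^\tau$, and
\[
(1+2c\tau)^2\nu^\tau(|\xi|^2)\le\nu^\tau(|\xi|^2)+\sigma^2\tau.
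\]
Thus $\nu^\tau(|\xi|^2)\le\sigma^2/(4c)$, and since $\nu^\tau$ is Gaussian,
\begin{equation}\label{moments}
\sup_{0<\tau\le1}\nu^\tau\big(e^{r\|\xi\|}\big)<\infty\qquad\text{for every }r>0.
\end{equation}
The angle ranges over a compact set. So the Krylov--Bogolyubov argument gives a stationary probability measure $\mu^\tau$ for $(\xi_k,\psi_k)$, and its $\xi$-marginal is $\nu^\tau$.

\subsection{Convergence of $\lambda^\tau$}
We need two propositions, both proved in Section \ref{sec:proofs}.

\begin{prop}\label{pr:density}
From every initial point, the law of $(\xi_4,\psi_4)$ is equivalent to Lebesgue measure on $\mathcal M$.
\end{prop}

\begin{prop}\label{pr:taylor}
Let $F$ be smooth on $\R^2\times(\R^2\setminus\{0\})$, with derivatives of orders $1$ to $4$ bounded by $Ce^{C\|\xi\|}(1+\|B\|^{-4})$. Then there is a constant $C_F$ such that, for all $\xi_0$ and all $\|B_0\|=1$,
\[
\big|\E F(\xi_1,B_1)-F(\xi_0,B_0)-\tau\cL F(\xi_0,B_0)\big|\le C_F\tau^2e^{C_F\|\xi_0\|}.
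\]
\end{prop}

\begin{thm}\label{th:exp}
The stationary measure $\mu^\tau$ is unique. There is a constant $\lambda^\tau$ such that, for every $\xi_0$ and every $B_0\ne0$, almost surely $t_k^{-1}\log\|B_k\|\to\lambda^\tau$. Moreover,
\[
|\lambda^\tau-\mu^\tau(Q)|\le C\tau.
\]
\end{thm}
\begin{proof}
By Proposition \ref{pr:density}, every stationary measure is equivalent to Lebesgue measure. If there were two, the positive and negative parts of their difference would be stationary and mutually singular, which is impossible. So $\mu^\tau$ is unique, and hence ergodic.

The increment $\log(\|B_{k+1}\|/\|B_k\|)$ is a function of $(\xi_k,\psi_k,\xi_{k+1})$, and it is integrable by \eqref{step}. Birkhoff's theorem gives
\[
t_k^{-1}\log\|B_k\|\to\lambda^\tau:=\tau^{-1}\E_{\mu^\tau}\log(\|B_1\|/\|B_0\|)\quad\text{almost surely}
\]
for Lebesgue almost every initial point. By Proposition \ref{pr:density} and the Markov property at step $4$, this holds for every initial point. Finally, apply Proposition \ref{pr:taylor} to $F=\log\|B\|$, integrate against $\mu^\tau$, and use \eqref{moments}.
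\end{proof}

\begin{thm}\label{th:sign}
As $\tau\to0$, $\lambda^\tau\to\lambda_0$. In particular, if $\lambda_0\ne0$, then $\lambda^\tau$ has the sign of $\lambda_0$ for all small $\tau$.
\end{thm}
\begin{proof}
Let $F$ be smooth on $\mathcal M$, with derivatives of orders $0$ to $4$ bounded by $Ce^{C\|\xi\|}$. As a function of $(\xi,B)$ it satisfies the hypothesis of Proposition \ref{pr:taylor}. Integrate that estimate against $\mu^\tau$. The first two terms cancel by stationarity, and \eqref{moments} gives
\begin{equation}\label{almost}
|\mu^\tau(\cL F)|\le C(F)\,\tau.
\end{equation}
By \eqref{moments}, the family $(\mu^\tau)$ is tight. By \eqref{almost}, each weak limit point $\mu$ as $\tau\to0$ satisfies $\mu(\cL F)=0$ for all $F\in C_c^\infty(\mathcal M)$. So $\mu=\nu$ by (F2) and (F1). The function $Q$ is continuous and of linear growth, so \eqref{moments} also gives $\mu^\tau(Q)\to\nu(Q)=\lambda_0$. Now apply Theorem \ref{th:exp}.
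\end{proof}

\section{Proofs of the two propositions}\label{sec:proofs}
\subsection{Proof of Proposition \ref{pr:density}}
The vector $(\eta_1,\eta_2,\eta_3)$ is an affine function of $(\Delta W_0,\Delta W_1,\Delta W_2)$. The matrix is triangular, with diagonal entries $\sigma\tau/(1+2\tau\zeta_1+\tau^2\kappa_1)$, so the vector is a nondegenerate Gaussian. In particular $\xi_3=(\eta_3,(\eta_3-\eta_2)/\tau)$ has a positive density. Condition on $\xi_3$, that is, on $(\eta_2,\eta_3)$. Then $x=\eta_1$ still has a positive density, and $d_0,d_1,d_2$ are affine in $x$ with the nonzero slopes $1/\tau$, $-2/\tau$, $1/\tau$.

Suppose first that $\beta_0\ne0$. By \eqref{lin} and induction, $\beta_j$ and $\bar\beta_j$ are polynomials in $x$ of degree exactly $j$, for $j=1,2,3$. The ratio $\beta_3/\beta_2=(1-\tau\tan\psi_3)^{-1}$ is a smooth coordinate for $\psi_3$ away from one point. For every $r\in\R$, the cubic $\beta_3-r\beta_2$ has a real root. At that root $\beta_2\ne0$, since otherwise $\beta_2=\beta_3=0$ and $B_3=0$. So $x\mapsto\beta_3/\beta_2$ is a rational function that takes every real value. It is a local diffeomorphism off a finite set, and therefore carries a positive density to an almost everywhere positive density. Hence the law of $(\xi_3,\psi_3)$ is equivalent to Lebesgue measure.

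From any initial point, $\beta_1\ne0$ almost surely. Indeed, $\beta_1$ is a nonconstant affine function of $\eta_1$ if $\beta_0\ne0$, and it equals $\tau\bar\beta_0/(1+2\tau\zeta_2)\neq0$ if $\beta_0=0$. The Markov property at step $1$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{pr:taylor}}
Let $N$ be a standard normal variable. For $|\varepsilon|\le1$, let $Z(\varepsilon)=(\xi_1,B_1)$ be the result of one step of \eqref{lin} from $Z_0=(\xi_0,B_0)$, with $\tau=\varepsilon^2$ and $\Delta W_0=\varepsilon N$. Solving \eqref{lin} requires division only by $1+2\tau\zeta_1+\tau^2\kappa_1$ and $1+2\tau\zeta_2$. So $Z(\varepsilon)$ is a polynomial in $(Z_0,N)$ whose coefficients are smooth in $\varepsilon\in[-1,1]$. From \eqref{lin} we read off
\[
Z(\varepsilon)=Z_0+\varepsilon\sigma NV_1(Z_0)+\varepsilon^2V_0(Z_0)+O(\varepsilon^3).
\]
By \eqref{step} and the chain rule, the first four derivatives of $\varepsilon\mapsto F(Z(\varepsilon))$ are bounded by $Ce^{C(\|\xi_0\|+|N|)}$. Hence $\phi(\varepsilon)=\E F(Z(\varepsilon))$ is of class $C^4$, with $|\phi^{(4)}|\le Ce^{C\|\xi_0\|}$ and
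\[
\phi''(0)=\big(\sigma^2D^2F(V_1,V_1)+2V_0F\big)(Z_0)=2\cL F(Z_0).
\]
Since $N$ is symmetric, $\phi$ is even, and $\phi'(0)=\phi'''(0)=0$. Taylor's formula at $\varepsilon=\sqrt\tau$ gives the claim. \qed

\appendix
\section{Order of convergence of $\lambda^\tau$}\label{app}
Nothing above depends on this appendix, which sharpens Theorem \ref{th:sign}.

\begin{prop}
For $0<\tau\le1$, $|\lambda^\tau-\lambda_0|\le C\tau$.
\end{prop}

We use two more general theorems.
\begin{itemize}
\item[(F3)] If $V_1$ and the iterated brackets of $V_0,V_1$ span each tangent space of $\mathcal M$, then $\cL$ is hypoelliptic, and the diffusion has a transition density that is smooth in $(t,x,y)$ for $t>0$ \cite{Ho,IK}.
\item[(F4)] Let a Markov kernel $P$ satisfy $P\Gamma\le\rho\Gamma+C$, with $\Gamma\ge0$ and $\rho<1$. Suppose that on each sublevel set of $\Gamma$ the measures $P(x,\cdot)$ dominate a common nonzero measure. Then $P$ has a unique stationary law $\pi$, and there is $\rho_1<1$ such that $|P^nG-\pi(G)|\le C\rho_1^n(1+\Gamma)$ whenever $|G|\le1+\Gamma$. This is Harris' theorem \cite{HM}.
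\end{itemize}

\begin{proof}
By Theorem \ref{th:exp} and \eqref{almost}, it suffices to find a smooth solution of $\cL\chi=\lambda_0-Q$ on $\mathcal M$ whose derivatives of orders $0$ to $4$ are bounded by $Ce^{C|\xi|}$. Below, $x_t=(\xi_t,\psi_t)$ is the continuous-time diffusion and $P_t$ is its semigroup.

\emph{Step 1: a smooth solution.} We compute
\[
V_2:=[V_1,V_0]+2\zeta_1V_1=\partial_\eta+\beta\partial_\beta-(\dot\beta+2\zeta_2\beta)\partial_{\dot\beta},\qquad V_3:=-\tfrac12[V_1,V_2]=\beta\partial_{\dot\beta}.
\]
On $\mathcal M$, $V_3=\cos^2\psi\,\partial_\psi$. Where $\cos\psi=0$, we have $V_0\psi=-1$, and so $[V_0,[V_0,V_3]]=2\partial_\psi$. Together with $V_1$ and $V_2$ these fields span, and (F3) applies.

Let $R=\int_0^\infty e^{-t}P_t\,\rmd t$. By continuity of the density, a point of $\operatorname{supp}\nu$ has an open neighborhood $O$ on which the measures $R(x,\cdot)$ dominate a common nonzero measure. For each $x$, the time averages of $P_t(x,\cdot)$ are tight, so they converge to $\nu$ by (F1). Hence $R(x,O)>0$. This function of $x$ is lower semicontinuous, so it is bounded away from zero on compact sets. Also $\cL|\xi|^2\le-4c|\xi|^2+\sigma^2$, which gives $R|\xi|^2\le(1+4c)^{-1}|\xi|^2+C$. Thus (F4) applies with $P=R^2$, $\Gamma=|\xi|^2$ and $\pi=\nu$. It follows that the series
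\[
\chi=\sum_{n\ge1}R^n(Q-\lambda_0)
\]
converges, with $|\chi|\le C(1+|\xi|^2)$. Since $\chi=R(Q-\lambda_0+\chi)$, we have $\cL\chi=\lambda_0-Q$ in the sense of distributions. By (F3), $\chi$ is smooth.

\emph{Step 2: derivatives of the flow.} Let $\Phi_t$ be the fundamental matrix of the equation for $B$, and let $M_t=\sup_{s\le t}(\|\Phi_s\|+\|\Phi_s^{-1}\|)$. Each column satisfies $\rmd\log\|B\|=Q\,\rmd t+\sigma\sin\psi\cos\psi\,\rmd W$, and $\det\Phi_t=e^{-2\zeta_2t}$. Therefore
\[
M_t\le C\exp\Big(m_t+C\int_0^t(1+|\xi_s|)\rmd s\Big),
\]
where $m_t$ is the running maximum of the absolute values of the two martingale terms. Their integrands are bounded, so $\E e^{rm_t}\le C(r)e^{C(r)t}$ for every $r>0$.

The drift matrix of $B$ is affine in $\xi_0$, with a bounded deterministic derivative. By repeated variation of constants, the derivatives of $\Phi_t$ of order $j\le4$ in $\xi_0$ are bounded by $CM_t(tM_t^2)^j$. So the derivatives of $x_0\mapsto x_t$ of orders $1$ to $4$ are bounded by $C((1+t)M_t)^C$.

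Let $0\le\varrho\in C_c^\infty(\R^2)$, and let $G$ be smooth on $\mathcal M$ with derivatives of orders $0$ to $4$ bounded by $C(1+|\xi|)$. We have $\|\xi_t\|_{L^8}\le C(1+|\xi_0|)$. The chain rule and H\"older's inequality, with $\frac12=\frac18+\frac18+\frac14$, now give for $0\le j\le4$
\begin{equation}\label{derivative}
\Big\|D_{x_0}^j\Big(e^{-\int_0^t\varrho(\xi_s)\rmd s}G(x_t)\Big)\Big\|_{L^2}\le C(\varrho,G)(1+|\xi_0|)\,I_t^{1/4},
\end{equation}
where
\[
I_t=\E\exp\int_0^t\big(C_1(1+|\xi_s|)-4\varrho(\xi_s)\big)\rmd s
\]
and $C_1>0$ depends on neither $\varrho$ nor $G$.

\emph{Step 3: growth of the derivatives of $\chi$.} For $U=\exp(n\sqrt{1+|\xi|^2})$, Lemma \ref{le:diss} gives $\cL U/U\le-2cn|\xi|+C(n)$. Fix $n$ with $2cn>C_1$. Then we can choose $0\le\varrho\in C_c^\infty(\R^2)$ so that
\[
\cL U/U+C_1(1+|\xi|)-4\varrho\le-1\quad\text{everywhere}.
\]
By It\^o's formula, $U(\xi_t)\exp\int_0^t(1+C_1(1+|\xi_s|)-4\varrho(\xi_s))\rmd s$ is a supermartingale. As $U\ge1$, we get $I_t\le e^{-t}U(\xi_0)$.

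Take $G=Q-\lambda_0+\varrho\chi$. This is allowed in Step 2 because $\varrho\chi\in C_c^\infty(\mathcal M)$. We have $(\cL-\varrho)\chi=-G$, and $\chi$ and $G$ grow at most quadratically. It\^o's formula and localization therefore give
\[
\chi(x_0)=\E\Big[e^{-\int_0^T\varrho(\xi_s)\rmd s}\chi(x_T)\Big]+\int_0^T\E\Big[e^{-\int_0^t\varrho(\xi_s)\rmd s}G(x_t)\Big]\rmd t.
\]
The first term is bounded by $C(1+|\xi_0|^2)I_T^{1/4}$, which tends to zero as $T\to\infty$. The $L^2$ bounds \eqref{derivative} are integrable in $t$, locally uniformly in $x_0$. So the remaining integral over $[0,\infty)$ may be differentiated four times under both integral signs, and
\[
\|D^j\chi\|\le C(1+|\xi|)U^{1/4}\le Ce^{C|\xi|},\qquad0\le j\le4.\qedhere
\]
\end{proof}

\end{document}
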